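\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}

\title{Sobolev stochastic flows for SDEs with bounded measurable drift:
A short proof by a Gaussian energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mohammed, Nilssen and Proske that the
stochastic differential equation (SDE)
\[
dX_t=b(t,X_t)\,dt+dB_t,\qquad X_s=x\in\R^d,
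\]
with $b$ \emph{bounded and measurable}, generates a flow of homeomorphisms
$\phi_{s,t}$, $s,t\in\R$, such that
\[
\phi_{s,t},\ \phi_{s,t}^{-1}\in L^2\bigl(\Omega;W^{1,p}(\R^d,w)\bigr)
\]
for every $p\in(1,\infty)$ and every weight $w$ with a finite $p$th moment.
For smooth $b$, the moments of the Jacobian solve a linear parabolic system. We
measure its energy against the heat kernel issued from the starting point. Two
integrations by parts then bound these moments at \emph{every} point in terms of
$\sup|b|$. By variation of constants the flow is a uniformly continuous function
of the drift, and the flow of a measurable drift is obtained by continuous
extension. We also recover the cocycle property and the application to the
stochastic transport equation.
\end{abstract}

\noindent\emph{MSC:} 60H10, 60H15, 37H10.\\
\emph{Keywords:} bounded measurable drift, stochastic flows, weighted Sobolev
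spaces, energy estimates, stochastic transport equation.

\section{Introduction}

\subsection*{An overview}

This article reproves the main theorem of Mohammed, Nilssen and Proske
\cite[Theorem~3]{MNP} in its full generality. The proof has two parts.
\begin{itemize}
\item A bound on all moments of the Jacobian of a smooth flow, uniform in the
starting point and independent of the derivatives of the drift. It comes from one
differential inequality for a Gaussian $L^2$ norm (Lemma~\ref{energy}).
\item A passage to measurable drifts in which this bound gives the convergence of
the smooth flows, uniqueness, and the integral equation for all initial data
outside one null set.
\end{itemize}
The tools are It\^o's formula, Girsanov's theorem for bounded drifts, and two
textbook results stated in the Appendix. No result on SDEs with irregular
coefficients is assumed, not even the existence of strong solutions.

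\subsection*{Background and statement of results}

Let $B$ be a Brownian motion in $\R^d$, let $b:\R\times\R^d\to\R^d$ be a bounded
Borel function, and consider
\begin{equation}\label{SDE}
X_t=x+\int_s^t b(r,X_r)\,dr+B_t-B_s,\qquad s,t\in\R .
\end{equation}
Strong existence and uniqueness are due to Zvonkin \cite{Zv} for $d=1$ and to
Veretennikov \cite{Ve} in general. The theorem of \cite{MNP}, restated below as
Theorem~\ref{main}, says that the solutions form a flow of homeomorphisms which,
together with their inverses, lie in $L^2(\Omega;W^{1,p}(\R^d,w))$ whenever
\begin{equation}\label{weight}
\int_{\R^d}(1+|x|^p)\,w(x)\,dx<\infty .
\end{equation}
Such a weight may have arbitrary integrable singularities. The theorem therefore
calls for moment bounds on the Jacobian that are pointwise in $x$, and does not
follow from local Sobolev regularity.

There are three main approaches to results of this type. In \cite{MNP}, the
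Jacobian is expanded in iterated integrals, which are bounded by Davie's
Fourier-analytic and combinatorial method \cite{Da}. The approximating solutions
are then shown to converge by a compactness criterion from Malliavin calculus.
Rezakhanlou \cite{Re} extended the iterated-integral estimates to integrable
drifts, and Fang and Tian \cite{FT} re-examined them in dimension one.

The second approach removes the drift by Zvonkin's change of variables; see
\cite{FF,Zh} and, for a setting that contains all bounded drifts, \cite{XXZZ}. It
uses $W^{2,p}$ estimates for parabolic equations, the estimates of Krylov and
Khasminskii, and an analysis of the transformed SDE, whose diffusion coefficient
is only weakly differentiable.

The third approach is the closest to ours. Beck, Flandoli, Gubinelli and Maurelli
\cite{BFGM} observed that the moments of the derivatives of a solution of the
stochastic transport equation satisfy a closed parabolic system, and that in an
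energy estimate for this system the derivative of $b$ can be integrated by parts.
\emph{We take this idea from them.} We write the system as a Kolmogorov equation
for a polynomial in the tangent vector, a device used by Krylov \cite{Kr}. Luo and
Zhao \cite{LZ} recently constructed Sobolev flows by combining the energy method
with compactness on Wiener space and Krylov-type estimates. These works treat far
more singular drifts than we do. The energies in \cite{BFGM,LZ} have
time-independent weights, and the flow theorems there assert local Sobolev
regularity.

Our contribution is to use the heat kernel as the weight, so that the energy at the
initial time \emph{is} the pointwise quantity to be bounded. The only cost is an
integrable factor $r^{-1/2}$ in Gronwall's lemma. Gaussian weights are an old
device in parabolic theory \cite{Na,St}, and inequality \eqref{hardy} below is a
standard Gaussian inequality of Hardy type, but we have not seen them used for this
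problem. To pass to the limit we use Alekseev's variation of constants formula
\cite{Al}. The interpolation behind that formula also underlies Shaposhnikov's
proof \cite{Sh} of Davie's uniqueness theorem, and stability in the drift is
derived from bounds on linearized equations in \cite{GG}. The resulting proof
needs no series expansion, change of variables, parabolic regularity theory,
compactness criterion on Wiener space or Yamada--Watanabe theorem.

Section~\ref{sec2} contains the whole proof of the flow theorem.
Section~\ref{sec3} derives the application to the transport equation given in
\cite{MNP}.

\section{Construction of the Sobolev differentiable stochastic flow}\label{sec2}

Let $(\Omega,\cF,\mu)$ be the completed Wiener space of continuous paths
$\omega:\R\to\R^d$ with $\omega(0)=0$. Put $B_t(\omega)=\omega(t)$ and
$\theta_h\omega=\omega(h+\cdot)-\omega(h)$. For $s,t$ in either order, $\cF_{s,t}$
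is the completed $\sigma$-field generated by the increments of $B$ between $s$ and
$t$. A continuous solution of \eqref{SDE} is \emph{strong} if $X_t$ is
$\cF_{s,t}$-measurable for every $t$. The symbols $D$, $\partial_j$ and $\Delta$
refer to the space variable, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

\begin{definition}\label{flow}
A random field $\phi_{s,t}(x)$, $s,t\in\R$, $x\in\R^d$, is a \emph{stochastic flow
of homeomorphisms} for \eqref{SDE} if each $\phi_{s,t}(x)$ is
$\cF_{s,t}$-measurable and the following hold on one event $\Omega^*$ of
probability one:
\begin{itemize}
\item[(i)] $t\mapsto\phi_{s,t}(x)$ satisfies \eqref{SDE} for all $s$ and $x$;
\item[(ii)] $(s,t,x)\mapsto\phi_{s,t}(x)$ is continuous;
\item[(iii)] $\phi_{s,t}=\phi_{r,t}\circ\phi_{s,r}$ for all $s,r,t$;
\item[(iv)] $\phi_{s,s}$ is the identity for all $s$;
\item[(v)] every $\phi_{s,t}$ is a homeomorphism of $\R^d$.
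\end{itemize}
\end{definition}

Let $1<p<\infty$ and let $w$ be a positive Borel function satisfying
\eqref{weight}. The space $W^{1,p}(\R^d,w)$ consists of the weakly differentiable
maps $f$ for which the norm $\|f\|_{L^p(w\,dx)}+\|Df\|_{L^p(w\,dx)}$ is finite.

\begin{theorem}[{\cite[Theorem~3]{MNP}}]\label{main}
For every bounded Borel drift $b$, equation \eqref{SDE} has a stochastic flow of
homeomorphisms $\phi$ such that
\[
\phi_{s,t},\ \phi_{s,t}^{-1}\in L^2\bigl(\Omega;W^{1,p}(\R^d,w)\bigr)
\]
for all $s,t\in\R$, all $p\in(1,\infty)$ and all $w$ satisfying \eqref{weight}.
\end{theorem}

\begin{remark}\label{extra}
The proof gives $L^q(\Omega)$ in place of $L^2(\Omega)$ for every $q<\infty$. It
also shows that every strong solution of \eqref{SDE} coincides a.s.\ with
$\phi_{s,\cdot}(x)$.
\end{remark}

\begin{corollary}[{\cite[Corollary~5]{MNP}}]\label{cocycle}
If $b$ does not depend on time, then $\phi$ has a version such that, for all
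$\omega\in\Omega$ and $t_1,t_2\in\R$,
\[
\phi_{0,t_1+t_2}(\cdot,\omega)
=\phi_{0,t_2}(\cdot,\theta_{t_1}\omega)\circ\phi_{0,t_1}(\cdot,\omega).
\]
\end{corollary}

Fix $K<\infty$. Let $\cB_K$ be the set of Borel drifts with $|b|\le K$ everywhere,
equipped with the pseudometric
\[
\rho(b,c)=\int_{\R^{1+d}}|b-c|(r,y)\,e^{-r^2-|y|^2}\,dr\,dy .
\]
Let $\cS_K\subset\cB_K$ consist of the drifts in $C_b^\infty$, that is, the smooth
ones with all derivatives bounded. By mollification, $\cS_K$ is dense in $\cB_K$.

For $b\in\cS_K$ and every $\omega$, the ordinary differential equation
$\dot z=b(r,z+B_r)$ has a flow $\psi_{s,t}(z)$. It is $C^1$ in $(s,t,z)$, and
\begin{equation}\label{psi}
\partial_s\psi_{s,t}(z)=-D\psi_{s,t}(z)\,b(s,z+B_s).
\end{equation}
The field $\phi^b_{s,t}(x):=\psi_{s,t}(x-B_s)+B_t$ satisfies
Definition~\ref{flow} with $\Omega^*=\Omega$. Its $x$-derivatives of every
positive order are continuous in $(s,t,x)$ and, for bounded $|t-s|$, are bounded
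by nonrandom constants that depend on $b$. If $r$ lies between $s$ and $t$, then
$\phi^b_{r,t}$ is independent of $\cF_{s,r}$. Finally, $\phi^b_{-s,-t}$ is the
flow of the drift $-b(-r,y)$ driven by the Brownian motion $B_{-r}$, so estimates
proved for $s\le t$ carry over to $s\ge t$.

Let $\cX$ be the space of continuous random fields $\R^{2+d}\to\R^d$, identified
when indistinguishable, with the complete metric
\[
\sum_{k\ge1}2^{-k}E\Bigl[1\wedge\sup_{[-k,k]^{2+d}}|f-g|\Bigr].
\]
A sequence converging in $\cX$ has a subsequence that a.s.\ converges locally
uniformly. The theorem will be deduced from the following proposition.

\begin{proposition}\label{cont}
The map $b\mapsto\phi^b$ is uniformly continuous from $\cS_K$ to $\cX$. It
therefore has a unique continuous extension to $\cB_K$, again denoted by
$b\mapsto\phi^b$.
\end{proposition}

We prove it in two steps. The \emph{first step} bounds the Jacobian, and the
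\emph{second step} uses this bound to compare the flows of two drifts. From now
on, $C$ denotes a constant that depends only on $d$, $K$, a time horizon $T$ and
the order of the moment considered. The first step is the following estimate.

\begin{proposition}\label{jac}
For $b\in\cS_K$, $1\le p<\infty$ and $|t-s|\le T$,
\[
\sup_{x\in\R^d}E|D\phi^b_{s,t}(x)|^p\le C .
\]
\end{proposition}

It rests on a lemma about linear parabolic systems.

\begin{lemma}\label{energy}
Let $H$ be a finite-dimensional Euclidean space. Let $b$ be a vector field and
$A_1,\dots,A_d$ functions with values in the linear operators on $H$, all of class
$C_b^\infty$ on $[0,t]\times\R^d$, with $|b|\le M$ and $\sum_j\|A_j\|^2\le M^2$.
If $U\in C_b^{1,2}([0,t]\times\R^d;H)$ solves
\begin{equation}\label{system}
\partial_rU+\tfrac12\Delta U+\sum_j b_j\,\partial_jU+\sum_j(\partial_jA_j)\,U=0,
\end{equation}
then, for every $x\in\R^d$,
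\[
|U(0,x)|^2\le\exp\bigl(25M^2t+4M\sqrt{td}\,\bigr)\,E|U(t,x+B_t)|^2 .
\]
\end{lemma}

\begin{proof}
For $0<r\le t$, evaluate all functions at $(r,x+B_r)$ and put $\xi=B_r/r$. Define
nonnegative functions $N,G,Z$ of $r$ by
\[
N^2=E|U|^2,\qquad G^2=E\sum_j|\partial_jU|^2,\qquad
Z^2=E\bigl[|\xi|^2|U|^2\bigr].
\]
We apply the Gaussian integration by parts formula $E[\xi_jF]=E[\partial_jF]$
twice. First take $F(y)=r^{-1}(y_j-x_j)|U(r,y)|^2$ and sum over $j$:
\[
Z^2=\frac dr\,N^2+2E\sum_j\xi_j\langle U,\partial_jU\rangle
\le\frac dr\,N^2+2ZG .
\]
Thus $(Z-G)^2\le G^2+(d/r)N^2$, and so
\begin{equation}\label{hardy}
Z\le 2G+\sqrt{d/r}\,N .
\end{equation}
Next take $F=\langle U,A_jU\rangle$. By the Cauchy--Schwarz inequality and
\eqref{hardy},
\begin{align*}
E\sum_j\langle U,(\partial_jA_j)U\rangle
&=E\sum_j\bigl[\xi_j\langle U,A_jU\rangle-\langle\partial_jU,A_jU\rangle
-\langle U,A_j\partial_jU\rangle\bigr]\\
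&\le MN(Z+2G)\le 4MNG+M\sqrt{d/r}\,N^2 .
\end{align*}
It\^o's formula for $|U(r,x+B_r)|^2$ and \eqref{system} now give
\begin{align*}
(N^2)'&=G^2-2E\sum_j\langle U,\,b_j\partial_jU+(\partial_jA_j)U\rangle\\
&\ge G^2-10MNG-2M\sqrt{d/r}\,N^2\\
&\ge-\bigl(25M^2+2M\sqrt{d/r}\,\bigr)N^2 .
\end{align*}
Hence $\exp(25M^2r+4M\sqrt{rd}\,)N(r)^2$ is nondecreasing on $(0,t]$. Its limit as
$r\downarrow0$ is $|U(0,x)|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{jac}]
We may assume that $p$ is an even integer and, by reversing and translating time,
that $s=0<t$. Write $\phi=\phi^b$. Let $H$ be the space of homogeneous polynomials
of degree $p$ in $v\in\R^d$, with the monomials as an orthonormal basis. The
formula
\[
U(r,y)(v)=E|D\phi_{r,t}(y)v|^p
\]
defines a function $U:[0,t]\times\R^d\to H$ that is bounded and continuous,
together with its $y$-derivatives.

The pair $(X_\tau,V_\tau)=(\phi_{r,\tau}(y),D\phi_{r,\tau}(y)v)$ solves
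$dX=b(\tau,X)\,d\tau+dB$, $dV=Db(\tau,X)V\,d\tau$. Its backward Kolmogorov
equation is
\begin{equation}\label{kolm}
\partial_rU+\tfrac12\Delta U+\sum_jb_j\,\partial_jU
+\sum_{i,j}(\partial_jb_i)\,v_j\frac{\partial U}{\partial v_i}=0 .
\end{equation}
Indeed, the flow property and independence give
\[
U(r-h,y)(v)=E\bigl[U\bigl(r,\phi_{r-h,r}(y)\bigr)
\bigl(D\phi_{r-h,r}(y)v\bigr)\bigr].
\]
Expanding the right side by It\^o's formula, with $r$ frozen, and letting
$h\downarrow0$ yields \eqref{kolm} for the left derivative in $r$. This derivative
is then bounded and continuous, so $U\in C_b^{1,2}$.

Each operator $v_j\,\partial/\partial v_i$ maps $H$ into itself. Therefore
\eqref{kolm} has the form \eqref{system}, with
\[
A_j(r,y)=\sum_ib_i(r,y)\,v_j\frac{\partial}{\partial v_i}
\]
and with $M$ depending only on $d,p,K$. Since $U(t,y)$ is the fixed polynomial
$|v|^p$, Lemma~\ref{energy} gives $|U(0,x)|\le C$ for every $x$. The coefficient
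of $v_j^p$ in $U(0,x)$ is $E|\partial_j\phi_{0,t}(x)|^p$, and the proposition
follows.
\end{proof}

The second step consists of a comparison at a fixed point $(s,t,x)$ and an
equicontinuity estimate.

\begin{lemma}\label{compare}
Let $b\in\cS_K$ and $c\in\cB_K$, and let $Y$ be a strong solution of \eqref{SDE}
with drift $c$ and $Y_s=x$. For $|t-s|\le T$,
\[
E|Y_t-\phi^b_{s,t}(x)|
\le C\,\Bigl|E\int_s^t|c-b|^2(r,x+B_r-B_s)\,dr\Bigr|^{1/2}.
\]
For fixed $s,t,x$, the right side tends to zero as $\rho(b,c)\to0$.
\end{lemma}

\begin{proof}
Let $s\le t$. The path $Y_r-B_r$ is Lipschitz, with derivative $c(r,Y_r)$ for
a.e.\ $r$. Differentiating $r\mapsto\psi_{r,t}(Y_r-B_r)$ and using \eqref{psi}, we
obtain Alekseev's formula
\[
Y_t-\phi^b_{s,t}(x)=\int_s^tD\phi^b_{r,t}(Y_r)\,(c-b)(r,Y_r)\,dr .
\]
As $\phi^b_{r,t}$ is independent of $Y_r$, Proposition~\ref{jac} gives
\[
E|Y_t-\phi^b_{s,t}(x)|\le C\,E\int_s^t|c-b|(r,Y_r)\,dr .
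\]
Put $L=\exp\bigl(-\int_s^tc(r,Y_r)\cdot dB_r-\frac12\int_s^t|c(r,Y_r)|^2dr\bigr)$.
Then $E[L^{-1}]\le e^{K^2T}$, and by Girsanov's theorem $Y-x$ is a Brownian motion
on $[s,t]$ under $L\,d\mu$. The stated bound follows from
$E[F]\le E[L^{-1}]^{1/2}E[LF^2]^{1/2}$, applied to
$F=\int_s^t|c-b|(r,Y_r)\,dr$. The last assertion holds by bounded convergence,
because $|c-b|\le2K$ and $B_r-B_s$ has a density for $r\ne s$.
\end{proof}

\begin{lemma}\label{incr}
For $b\in\cS_K$, $1\le p<\infty$ and $s,s',t,t'\in[-T,T]$,
\[
\|\phi^b_{s,t}(x)-\phi^b_{s',t'}(x')\|_p
\le C\bigl(|s-s'|^{1/2}+|t-t'|^{1/2}+|x-x'|\bigr).
\]
\end{lemma}

\begin{proof}
We vary one argument at a time and drop the superscript. The bound in $t$ is
immediate from \eqref{SDE}. The bound in $x$ follows from Proposition~\ref{jac} by
integrating along the segment from $x$ to $x'$. For the bound in $s$, suppose
first that $s'$ lies between $s$ and $t$. Then
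$\phi_{s,t}(x)=\phi_{s',t}(\phi_{s,s'}(x))$, so independence and the bound in $x$
give
\[
\|\phi_{s,t}(x)-\phi_{s',t}(x)\|_p\le C\|\phi_{s,s'}(x)-x\|_p\le C|s-s'|^{1/2}.
\]
The case where $s$ lies between $s'$ and $t$ is symmetric. If $t$ lies between $s$
and $s'$, then both $\phi_{s,t}(x)$ and $\phi_{s',t}(x)$ are within
$C|s-s'|^{1/2}$ of $x$ in $L^p(\Omega)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cont}]
Let $b_n,c_n\in\cS_K$ with $\rho(b_n,c_n)\to0$. Let $Q\subset\R^{2+d}$ be a
compact cube and $Q_\delta$ a finite $\delta$-net in $Q$. By Lemma~\ref{incr} and
Kolmogorov's criterion (Theorem~\ref{kolmogorov}),
\[
E\sup_Q|\phi^{b_n}-\phi^{c_n}|\le C_Q\,\delta^{1/4}
+\sum_{(s,t,x)\in Q_\delta}E|\phi^{b_n}_{s,t}(x)-\phi^{c_n}_{s,t}(x)|,
\]
with $C_Q$ independent of $n$ and $\delta$. The sum tends to zero by
Lemma~\ref{compare}. Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

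It remains to show that the extended field solves the equation and is weakly
differentiable. For the first point, we treat the drift integral as a component of
a flow in dimension $2d$.

\begin{lemma}\label{solves}
Let $b\in\cB_K$. Almost surely, $\phi^b$ satisfies \eqref{SDE} for all $s,t,x$.
\end{lemma}

\begin{proof}
For $b,g\in\cS_K$, define $I^{b,g}\in\cX$ by
\begin{equation}\label{I}
I^{b,g}_{s,t}(x)=\int_s^tg\bigl(r,\phi^b_{s,r}(x)\bigr)\,dr
\qquad\text{for all }s,t,x .
\end{equation}
Let $B'$ be an independent copy of $B$. The smooth drift
$(r,x,y)\mapsto(b(r,x),g(r,x))$ on $\R^{2d}$ is bounded by $2K$, and its flow
driven by $(B,B')$ is
\[
(x,y)\longmapsto\bigl(\phi^b_{s,t}(x),\ y+I^{b,g}_{s,t}(x)+B'_t-B'_s\bigr).
\]
By Proposition~\ref{cont} in dimension $2d$, the map $(b,g)\mapsto I^{b,g}$ is
uniformly continuous. Extend it continuously to $\cB_K\times\cB_K$. The identity
\[
\phi^b_{s,t}(x)=x+I^{b,b}_{s,t}(x)+B_t-B_s
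\]
between elements of $\cX$ then extends from $\cS_K$ to $\cB_K$.

Now fix $b\in\cB_K$, and let $\cG$ be the set of $g\in\cB_K$ for which the
extension satisfies \eqref{I} almost surely. We must show that $b\in\cG$. If
$g\in\cS_K$, approximate $b$ by $b_n\in\cS_K$. Along a subsequence, $\phi^{b_n}$
and $I^{b_n,g}$ a.s.\ converge locally uniformly, so $g\in\cG$.

Next, let $g_n\in\cG$ converge to $g$ at every point. Then $\rho(g_n,g)\to0$, so
the left sides of \eqref{I} converge in $\cX$ to $I^{b,g}$. By dominated
convergence, the right sides converge to the integral of $g$ for every
$\omega,s,t,x$. Hence $g\in\cG$. Thus $\cG$ contains $\cS_K$ and is closed under
pointwise limits of sequences, and so $\cG=\cB_K$ (Corollary~\ref{baire}).
\end{proof}

\begin{lemma}\label{sobolev}
Let $b\in\cB_K$, $|t-s|\le T$ and $1<q<\infty$. Then $\phi^b_{s,t}$ is a.s.\
weakly differentiable, its derivative has a version measurable in $(\omega,x)$,
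and
\[
E|D\phi^b_{s,t}(x)|^q\le C\qquad\text{for a.e. }x .
\]
\end{lemma}

\begin{proof}
Take $b_n\in\cS_K$ converging to $b$, and let $\gamma(dx)=e^{-|x|^2}dx$. By
Propositions~\ref{cont} and~\ref{jac}, we may assume that $\phi^{b_n}\to\phi^b$
locally uniformly a.s., and that $D\phi^{b_n}_{s,t}$ converges weakly in
$L^q(\mu\otimes\gamma)$ to some $J$, with columns $J_j$. Weak lower semicontinuity
gives $\int_VE|J|^q\,d\gamma\le C\gamma(V)$ for every Borel set $V$. Hence
$E|J(x)|^q\le C$ for a.e.\ $x$.

For $\Gamma\in\cF$ and $\eta\in C_c^\infty(\R^d)$, integrate by parts for
$\phi^{b_n}_{s,t}$ and let $n\to\infty$, noting that
$|\phi^{b_n}_{s,t}-\phi^b_{s,t}|\le2KT$. This gives
\[
E\Bigl[1_\Gamma\int\phi^b_{s,t}\,\partial_j\eta\,dx\Bigr]
=-E\Bigl[1_\Gamma\int J_j\,\eta\,dx\Bigr].
\]
So $\int\phi^b_{s,t}\,\partial_j\eta\,dx=-\int J_j\,\eta\,dx$ a.s. Letting $\eta$
run through a countable dense family of test functions shows that
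$J=D\phi^b_{s,t}$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Remark~\ref{extra}]
Let $K=\sup|b|$ and $\phi=\phi^b$. Choose $b_n\in\cS_K$ converging to $b$ such
that $\phi^{b_n}\to\phi$ locally uniformly a.s. The $\cF_{s,t}$-measurability and
properties (ii)--(iv) pass to the limit, and (i) is Lemma~\ref{solves}. By
(ii)--(iv), $\phi_{t,s}$ is a continuous inverse of $\phi_{s,t}$, which gives (v).

Let $q\ge p$. H\"older's inequality and Lemma~\ref{sobolev} give
\[
E\|D\phi_{s,t}\|_{L^p(w\,dx)}^q
\le\Bigl(\int w\,dx\Bigr)^{q/p-1}\int E|D\phi_{s,t}(x)|^q\,w(x)\,dx
\le C\Bigl(\int w\,dx\Bigr)^{q/p}.
\]
Also $|\phi_{s,t}(x)|\le|x|+K|t-s|+|B_t-B_s|$, so
$E\|\phi_{s,t}\|_{L^p(w\,dx)}^q<\infty$ by \eqref{weight}. Both $\phi_{s,t}$ and
$D\phi_{s,t}$ are measurable in $(\omega,x)$, so they are measurable as maps from
$\Omega$ into the separable space $L^p(w\,dx)$. Hence
$\phi_{s,t}\in L^q(\Omega;W^{1,p}(\R^d,w))$ for all finite $q\ge p$, and therefore
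for all finite $q$. The same holds for $\phi_{s,t}^{-1}=\phi_{t,s}$.

Finally, if $Y$ is a strong solution of \eqref{SDE} with $Y_s=x$, then
Lemma~\ref{compare} gives $E|Y_t-\phi^{b_n}_{s,t}(x)|\to0$. So
$Y_t=\phi_{s,t}(x)$ a.s.\ for each $t$, and by continuity for all $t$ at once.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cocycle}]
Choose the drifts $b_n$ above independent of time. Uniqueness for ordinary
differential equations gives, for all values of the arguments,
\[
\phi^{b_n}_{s,t}(x,\theta_h\omega)=\phi^{b_n}_{s+h,t+h}(x,\omega).
\]
Let $\Omega^*$ be the set of $\omega$ for which $\phi^{b_n}$ converges locally
uniformly to a field satisfying (i). It has probability one, and by this identity
it is invariant under every $\theta_h$. Define $\phi$ as the limit on $\Omega^*$,
and put $\phi_{s,t}(x)=x$ elsewhere. Then $\phi$ satisfies both the displayed
identity and (iii) for every $\omega$. Together they give the cocycle property.
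\end{proof}

\section{Application to the stochastic transport equation}\label{sec3}

Let $b\in\cB_K$ and $u_0\in C_b^1(\R^d)$, and consider
\begin{equation}\label{transport}
du+b\cdot Du\,dt+Du\circ dB_t=0,\qquad u(0,\cdot)=u_0,\qquad 0\le t\le1 .
\end{equation}
We use the notion of solution of \cite{MNP}, in its It\^o form, and write
$(f,\eta)=\int f\eta\,dx$.

\begin{definition}
A \emph{weak solution} of \eqref{transport} is a bounded measurable random field
$u$ with two properties. First, each $u_t=u(t,\cdot)$ is a.s.\ weakly
differentiable, and $E|Du(t,x)|^4$ is bounded uniformly in $t$ and a.e.\ $x$.
Second, for every $\eta\in C_c^\infty(\R^d)$, the process $(u_t,\eta)$ has a
continuous adapted version satisfying
\begin{equation}\label{weak}
(u_t,\eta)=(u_0,\eta)
+\int_0^t\bigl[\tfrac12(u_r,\Delta\eta)-(b\cdot Du_r,\eta)\bigr]dr
+\sum_j\int_0^t(u_r,\partial_j\eta)\,dB^j_r .
\end{equation}
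\end{definition}

\begin{theorem}[{\cite[Theorem~20]{MNP}}]
The field $u(t,x)=u_0(\phi_{t,0}(x))$ is the unique weak solution of
\eqref{transport}. For all $t$, $p$ and $w$ as above, $u_t\in W^{1,p}(\R^d,w)$
a.s., and each $u(t,x)$ is Malliavin differentiable.
\end{theorem}

\begin{proof}
(1) \emph{Existence and regularity.} The chain rule and Lemma~\ref{sobolev} give
the required bounds on $Du$. Take $b_n$ as in the proof of Theorem~\ref{main} and
put $u^n(t,x)=u_0(\phi^{b_n}_{t,0}(x))$. By \eqref{psi}, the function
$v(t,z)=u^n(t,z+B_t)$ is a $C^1$ solution of
$\partial_tv+b_n(t,z+B_t)\cdot Dv=0$. It\^o's formula for
$\int v(t,z)\eta(z+B_t)\,dz$ shows that $u^n$ satisfies \eqref{weak} with drift
$b_n$.

Now $u^n\to u$ boundedly a.s. By Proposition~\ref{jac}, it follows that
$Du^n\to Du$ weakly in $L^2(\Omega\times[0,1]\times V)$ for every ball $V$. Also
$b_n\eta\to b\eta$ in $L^2([0,1]\times\R^d)$. So every term of \eqref{weak} passes
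to the limit weakly in $L^2(\Omega)$, and $u$ is a weak solution.

The Malliavin derivative of $\phi^{b_n}_{t,0}(x)$ at time $r\in(0,t)$ is
$-D\phi^{b_n}_{r,0}(\phi^{b_n}_{t,r}(x))$, and it vanishes at other times. By
independence and Proposition~\ref{jac}, the sequence $u^n(t,x)$ is bounded in
$\mathbb D^{1,2}$. Its $L^2$ limit $u(t,x)$ therefore lies in $\mathbb D^{1,2}$
\cite[Lemma~1.2.3]{Nu}.

(2) \emph{Uniqueness.} We renormalize and take expectations, following the idea of
\cite{AF,BFGM}. Let $u$ be the difference of two weak solutions, and let a
superscript $\varepsilon$ denote mollification in $x$. By \eqref{weak} and It\^o's
formula,
\[
E(u^\varepsilon_t)^2=\int_0^t\Bigl(\tfrac12\Delta E(u^\varepsilon_r)^2
-2E\bigl[u_r^\varepsilon\,(b\cdot Du_r)^\varepsilon\bigr]\Bigr)dr .
\]
As $\varepsilon\to0$, both mollifications converge in
$L^2(\Omega\times[0,1]\times V)$ for every ball $V$. Thus $f=E[u^2]$ solves
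$\partial_tf=\frac12\Delta f-b\cdot Df$, $f_0=0$, in the sense of distributions,
and both $f$ and $Df=2E[u\,Du]$ are bounded. With $P_t$ the heat semigroup,
Duhamel's formula gives $f_t=-\int_0^tP_{t-r}(b\cdot Df_r)\,dr$. Hence
\[
\|Df_t\|_{L^\infty}\le C\int_0^t(t-r)^{-1/2}\|Df_r\|_{L^\infty}\,dr .
\]
Iterating once and applying Gronwall's lemma gives $Df=0$, and then $f=0$.
\end{proof}

\section*{Appendix}

We record the two classical results quoted in Section~\ref{sec2}. The first is
Kolmogorov's criterion in its usual quantitative form; see
\cite[Theorem~I.2.1]{RY} and its proof.

\begin{theorem}\label{kolmogorov}
Let $Q\subset\R^n$ be a compact cube and $p>4n$. If a continuous $\R^d$-valued
random field $f$ satisfies $\|f(z)-f(z')\|_p\le\Lambda|z-z'|^{1/2}$ on $Q$, then
\[
E\sup_{z\ne z'\in Q}\frac{|f(z)-f(z')|}{|z-z'|^{1/4}}\le c(d,p,Q)\,\Lambda .
\]
\end{theorem}

The second is due to Lebesgue and Hausdorff; see \cite[Theorem~11.6]{Ke}.

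\begin{theorem}\label{LH}
A class of real functions on $\R^n$ that contains the continuous functions and is
closed under pointwise limits of sequences contains all Borel functions.
\end{theorem}

\begin{corollary}\label{baire}
If $\cS_K\subset\cG\subset\cB_K$ and $\cG$ is closed under pointwise limits of
sequences, then $\cG=\cB_K$.
\end{corollary}

\begin{proof}
By mollification, $\cG$ contains the continuous members of $\cB_K$. Let $\pi$ be
the nearest-point projection of $\R^d$ onto $\{|y|\le K\}$. Then
$\pi(f_1,\dots,f_d)\in\cG$ for all continuous real functions $f_i$.
Theorem~\ref{LH}, applied to one coordinate at a time, extends this to all Borel
$f_i$.
\end{proof}

\end{document}
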